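\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\nl}[1]{\|#1\|_{\lambda}}

\title{Point Vortices from the Boltzmann Equation:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Nguyen constructed solutions of the hard-sphere Boltzmann equation that follow the Helmholtz--Kirchhoff point-vortex system, with a pointwise error estimate. We give a short proof of their theorem. The viscous vortices are controlled by one Gronwall inequality for the entropy relative to deformed and flattened Gaussians. The Boltzmann solution is obtained from a two-term Hilbert expansion and a contraction in a single norm. The proof works on every time interval free of vortex collisions and gives a positive solution. It also replaces the fourfold exponential condition between the Mach number and the viscosity by a single exponential.
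\end{abstract}

\tableofcontents

\section{Introduction}

Hilbert's sixth problem asks, among other things, for the passage from kinetic theory to the equations of fluids. We study this passage for a gas whose limiting motion is a system of point vortices. The density $F(t,x,v)$, with $x\in\R^2$ and $v\in\R^3$, solves
\begin{equation}\label{BE}
\eps\pt_tF+v\cdot\nabla_xF=\frac1{\eps\kappa}Q(F,F),
\end{equation}
where $\eps,\kappa>0$ and $Q$ is the symmetrized hard-sphere operator
\[
Q(F,G)=\frac12\int_{\R^3\times\mathbb S^2}|(v-v_*)\cdot n|\,\big(F'G_*'+G'F_*'-FG_*-GF_*\big)\,dn\,dv_*.
\]
Primes and stars indicate evaluation at $v_*$, at $v'=v-((v-v_*)\cdot n)n$ and at $v_*'=v+v_*-v'$. Vectors of $\R^2$ are given a zero third component. With $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, one expects $F\approx\mu+\eps\mu\,v\cdot u$ for small $\eps$, where
\begin{equation}\label{NS}
\pt_tu+u\cdot\nabla u+\nabla p=\sigma\Delta u,\qquad \nabla\cdot u=0,\qquad \sigma=\eta_0\kappa,
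\end{equation}
and $\eta_0>0$ is the constant defined in \eqref{eta}. This limit is treated in \cite{BGL,BU,DEL,GT,GSR,Guo}. For the regime where $\kappa\to0$ as well, see \cite{JK,KL} and the recent work \cite{BK}, whose vorticity classes do not contain point vortices.

Point vortices with circulations $\alpha_1,\dots,\alpha_N\ne0$ move by the Helmholtz--Kirchhoff system
\begin{equation}\label{HK}
\dot z_i=\sum_{j\ne i}\alpha_jK_B(z_i-z_j),\qquad K_B(x)=\frac{x^\perp}{2\pi|x|^2},\qquad x^\perp=(-x_2,x_1).
\end{equation}
We fix a solution on an arbitrary interval $[0,T]$ such that $|z_i(t)-z_j(t)|\ge d_T>0$ for $i\neq j$, and we put $d(t,x)=\min_i|x-z_i(t)|$.

Marchioro \cite{Ma} derived \eqref{HK} from \eqref{NS} in the weak sense. Gallay \cite{Ga} proved that the viscous solution is a sum of Lamb--Oseen vortices up to an error $O(\sigma)$, using three correctors and a weighted energy estimate. Nguyen \cite{Ng} has just reproved this without expanding the vorticity. The derivation of \eqref{HK} from \eqref{BE} is due to Kim and Nguyen \cite{KN}. Our purpose is to give a simpler proof of their main theorem. We use no result from these four papers. Apart from standard inequalities, we rely only on the classical theory of smooth planar flows and on the properties of the linearized collision operator listed in Section~\ref{sec:BE}.

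\subsection{Main results}

\begin{theorem}\label{main}
There is $C_0>1$, depending only on $T$ and the fixed solution of \eqref{HK}, with the following property. If
\begin{equation}\label{cond}
0<\kappa\le 1/C_0,\qquad 0<\eps\le\exp(-\kappa^{-C_0}),
\end{equation}
then \eqref{BE} has a positive solution $F\in C([0,T];L^\infty(\R^2\times\R^3))$ such that
\begin{equation}\label{est}
\Big|F-\mu-\eps\mu\,v\cdot\sum_{i=1}^N\alpha_iK_B(x-z_i(t))\Big|
\le C_0\,\eps\Big\{\frac1{d(t,x)}e^{-\frac{d(t,x)^2}{16\kappa(1+t)}}+\sqrt\kappa\Big\}e^{-|v|^2/4}
\end{equation}
for all $t\in[0,T]$, all $v$, and all $x$ with $d(t,x)>0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{KN}. That theorem assumes $\eps\exp\exp\exp(C_0e^{1/\kappa})\le1$, which implies the second condition in \eqref{cond}. For $\gamma_0\in(1,2)$ and $\rho_1\in(0,\frac14)$, it asserts \eqref{est} on the set $d\ge2C_0e^{-d_T^2/(C_0\kappa)}$, with $e^{-\rho_1|v|^2}$ in place of $e^{-|v|^2/4}$ and with the extra terms
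\[
d^{-1}\min\big\{1,d^{-1}e^{-d_T^2/(C_0\kappa)}\big\}+\eps^{\gamma_0-1}
\]
inside the braces. Nothing is lost by taking $\kappa$ small. Indeed, for $\kappa>1/C_0$ we have $d^{-1}\le2d^{-1}e^{-d^2/(16\kappa)}+C_0\sqrt\kappa$, so $F=\mu$ satisfies \eqref{est} with a larger constant. A vortex of zero circulation can simply be deleted, because the right side of \eqref{est} decreases in $d$.
\end{remark}

We also recover the convergence of the vorticity, \cite[Theorem 1.4]{KN}. Our sign convention is $\operatorname{curl}u=\pt_1u_2-\pt_2u_1$.

\begin{theorem}\label{main2}
For the same solutions and each $t\in[0,T]$, the function $\operatorname{curl}\big(\eps^{-1}\int(v_1,v_2)F\,dv\big)$ converges to $\sum_i\alpha_i\delta_{z_i(t)}$ in distributions as $\kappa\to0$ under \eqref{cond}.
\end{theorem}

\subsection{Difficulties and main ideas}

As in \cite{KN}, we first solve \eqref{NS} from Gaussian vortices of radius $\sqrt\sigma$, and then build $F$ around this flow. Both steps are carried out differently.

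\medskip\noindent\textbf{The fluid step.}
In a vortex core the velocity has size $\sigma^{-1/2}$ and its gradient has size $\sigma^{-1}$. To reach the error $\sqrt\kappa$ in \eqref{est}, we must know each core with relative accuracy $O(\sigma)$, in spite of this large gradient. We compare the $i$th vortex with a density $g_i$ and measure the difference by the relative entropy. Near $z_i$, the function $-\log g_i$ is quadratic, plus a correction that balances the strain of the other vortices. Away from $z_i$, it is almost constant, at height $1/\sigma$.

The large self-interaction then cancels at the nonlinear level, because $x\cdot K_B(x)=0$. The large velocities of the other cores do no harm, because they act where $\log g_i$ is flat. The height $1/\sigma$ lets the entropy itself control all moments and tails that occur. The result is a \emph{linear} differential inequality $\cE'\le C\cE$ with $\cE(0)=O(\sigma^2)$.

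Several ingredients are known. Entropy relative to the Gaussian was used for one vortex by Gallay and Wayne \cite{GW}. The strain correction goes back to \cite{TT,MKO}. The splitting of the vorticity and the use of a weight with a plateau are taken from \cite{Ga}; in \cite{Ng2} such a weight is built from the deformed profile. Symmetrizing $K_B$ against the gradient of a log-density is a device of Jabin and Wang \cite{JW}, see also \cite{FW}. Lemma~\ref{moments} is a weighted Pinsker inequality in the manner of \cite{BV}.

The closest argument is that of \cite{Ng}. It uses the entropy relative to the undeformed Gaussian, and corrects the second moment by means of an adjoint equation which plays the role of our \eqref{corr}. It then needs a velocity bound from the Fisher information, a Gaussian supersolution to control higher moments, and a separate estimate for the centers of vorticity. Putting the correction and the plateau inside the entropy removes these three steps. We note that \cite{Ga,Ng} allow Dirac initial data and obtain weighted $L^2$ bounds, which we neither need nor prove.

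\medskip\noindent\textbf{The kinetic step.}
The proof in \cite{KN} uses three terms of the Hilbert expansion, which requires solving further fluid equations. It then couples an $H^1_x$ estimate with two $L^\infty$ estimates obtained by a double Duhamel iteration. We stop at the second term, which is an explicit function of $(u,p)$, since a source of size $1/\eps$ is harmless if it is orthogonal to the collision invariants. We work in a weighted space $L^\infty_vH^2_x$, as in \cite{BU}. Translations in $x$ are isometries of $H^2_x$, so one use of Duhamel's formula suffices. An exponential weight in time, as in \cite{GT}, turns the remainder equation into a contraction on all of $[0,T]$.

\subsection{Organization of the paper}
Section~\ref{sec:NS} treats the Navier--Stokes flow. Section~\ref{sec:BE} constructs $F$ and proves the two theorems. The appendix shows that $\eta_0<\frac12$, which gives the constant $16$ in \eqref{est}. Throughout, $c>0$, $C$, and the constants in $\lesssim$ and $O(\cdot)$ depend only on $T$ and the solution of \eqref{HK}. We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$.

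\section{Construction of the Navier--Stokes flow}\label{sec:NS}

In this section $\sigma$ is sufficiently small and $t\in[0,T]$. Near the $i$th vortex we use the variables
\[
y=x-z_i(t),\qquad \xi=y/\ell,\qquad \ell=\sqrt{\sigma(1+t)},
\]
writing $\xi_i$ when the index matters. The Lamb--Oseen profile and its velocity are
\[
G(\xi)=\frac1{4\pi}e^{-|\xi|^2/4},\qquad K_B*G=\Omega\,\xi^\perp,\qquad \Omega=\frac{1-e^{-|\xi|^2/4}}{2\pi|\xi|^2}.
\]
Let $u=K_B*\omega$ be the global smooth solution of \eqref{NS} with initial vorticity $\sum_i\alpha_i\sigma^{-1}G(\xi_i)$; see \cite{BA}. Then $\omega=\sum_i\alpha_i\omega_i$, where
\begin{equation}\label{omi}
\pt_t\omega_i+u\cdot\nabla\omega_i=\sigma\Delta\omega_i,\qquad \omega_i|_{t=0}=\sigma^{-1}G(\xi_i).
\end{equation}
Each $\omega_i$ has mass one, and $0<\omega_i\le\sigma^{-1}$ by the maximum principle. For fixed $\sigma$, the drift is smooth with bounded derivatives, so $\omega_i$ is a Schwartz function bounded below by a Gaussian. This justifies the integrations by parts below. Splitting the integral at $|x-x'|=R$ and optimizing in $R$ gives the usual bound
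\begin{equation}\label{BS}
\int\frac{|f(x')|}{|x-x'|}\,dx'\lesssim\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2}.
\end{equation}

\begin{theorem}\label{NSthm}
We have $\|\omega_i-\ell^{-2}G(\xi_i)\|_{L^1_x}\lesssim\sigma$ and
\[
\Big|u(t,x)-\sum_i\alpha_iK_B(x-z_i(t))\Big|\lesssim\frac1{d(t,x)}e^{-\frac{d(t,x)^2}{32\sigma(1+t)}}+\sqrt\sigma .
\]
\end{theorem}

\subsection{The comparison densities}

We begin with the response of a Gaussian vortex to an irrotational field $\nabla^\perp h=(-\pt_2h,\pt_1h)$.

\begin{lemma}\label{corrlem}
Let $h$ be a homogeneous harmonic polynomial on $\R^2$ of degree $m\in\{2,3\}$. There is a smooth function $\phi=\phi[h]$, linear in $h$, such that $\int G\phi=0$,
\begin{equation}\label{corr}
(K_B*G)\cdot\nabla\phi+\tfrac12\,\xi\cdot\big(\nabla^\perp h-K_B*(G\phi)\big)=0,
\end{equation}
and $|K_B*(G\phi)|\le C_h\la\xi\ra^{-3}$, $\ |\nabla^k\phi|\le C_h\la\xi\ra^{m+2-k}$ for $k\le2$.
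\end{lemma}

\begin{proof}
Put $r=|\xi|$ and $W=G/(2\Omega)=(r^2/4)/(e^{r^2/4}-1)$. Consider the equation
\[
b(r)=1+\frac1{2m}\int_0^\infty\frac{W(s)b(s)s^{2m+1}}{\max(r,s)^{2m}}\,ds .
\]
The integral operator has norm at most $\frac1{2m}\int_0^\infty W(s)s\,ds=\frac{\pi^2}{6m}<1$ on $L^\infty$, so there is a bounded solution. The integral is the Newtonian potential of the radial function $Wb$ in $\R^{2m+2}$. Hence $b(|\xi|)$ is smooth, $b''+\frac{2m+1}rb'=-Wb$, and $|\nabla^k(b-1)|\lesssim\la\xi\ra^{-2m-k}$ for $k\le2$.

Set $\Psi=bh$ and $\phi=\Psi/(2\Omega)=(\pi r^2+4\pi W)\Psi$. The bounds on $\phi$ follow, and $\int G\phi=0$ since $h$ has zero mean on circles. Also $\Delta\Psi=(b''+\frac{2m+1}rb')h=-G\phi$. The field $\nabla^\perp(h-\Psi)$ is therefore divergence free with curl $G\phi$, and it is $O(\la\xi\ra^{-m-1})$. So it equals $K_B*(G\phi)$. In polar coordinates, the left side of \eqref{corr} is now $\Omega\pt_\theta\phi-\frac12\pt_\theta\Psi=0$.
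\end{proof}

The stream function of the vortices $j\ne i$ is harmonic in $|y|<d_T$. By \eqref{HK} and Taylor's formula, there are homogeneous harmonic polynomials $h_{i,2},h_{i,3}$ of degrees $2$ and $3$, with coefficients smooth in $t$, such that
\begin{equation}\label{taylor}
\sum_{j\ne i}\alpha_jK_B(x-z_j)=\dot z_i+\alpha_i\nabla^\perp(h_{i,2}+h_{i,3})(y)+O(|y|^3),\qquad |y|\le d_T/2 .
\end{equation}
Define the following functions of $(t,\xi)$, whose derivatives are always taken in these variables:
\[
h_i=\ell^2h_{i,2}+\ell^3h_{i,3},\qquad \phi_i=\ell^2\phi[h_{i,2}]+\ell^3\phi[h_{i,3}].
\]
They satisfy \eqref{corr}, and $|K_B*(G\phi_i)|\lesssim\sigma\la\xi\ra^{-3}$. For $|y|\le1$ we have $\ell\la\xi\ra\lesssim1$, and thus
\begin{equation}\label{phib}
|\nabla h_i|\lesssim\sigma\la\xi\ra,\qquad |\pt_t\phi_i|\lesssim\sigma\la\xi\ra^4,\qquad|\nabla^k\phi_i|\lesssim\sigma\la\xi\ra^{4-k}\quad(k\le2).
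\end{equation}
Since $\sigma\la\xi\ra^2\le\sigma+|y|^2$, we can fix $\delta\le\min(\frac12,\frac{d_T}4)$ so that $|\phi_i|\le\frac18\la\xi\ra^2$ whenever $|y|\le2\delta$ and $\sigma\le\delta^2$. Take a smooth cutoff $0\le\chi(y)\le1$, equal to $1$ for $|y|\le\delta$ and to $0$ for $|y|\ge2\delta$. The comparison density $g_i$ and a weight $w_i$ are defined by
\[
g_i=\frac{e^{-\Phi_i}}{4\pi\ell^2},\qquad
\Phi_i=\chi\Big(\frac{|\xi|^2}4+\phi_i\Big)+(1-\chi)\Big(\frac1\sigma+|y|\Big),\qquad
w_i=1+\min\Big(|\xi|^2,\frac1\sigma\Big).
\]
We will often use that
\begin{equation}\label{w}
w_i=\la\xi\ra^2\ \text{ for }|y|\le2\delta,\qquad\quad \sigma^{-1}\lesssim w_i\ \text{ and }\ \sigma^{-1}\lesssim\sigma w_i^2\ \text{ for }|y|\ge\delta .
\end{equation}
By \eqref{phib}, the derivatives $\pt_t\Phi_i,\nabla_x\Phi_i,\nabla_x^2\Phi_i$ are $O(\sigma^{-1})$ for $\delta\le|y|\le2\delta$. They are $O(1)$ for $|y|\ge2\delta$. Using \eqref{phib} again in $|y|\le\delta$, we find
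\begin{equation}\label{Phib}
|\nabla_x\Phi_i|\lesssim\sigma^{-1/2}\la\xi\ra\ \text{ for }|y|\le2\delta,\qquad
\big|\nabla_x^2\big(\Phi_i-\tfrac14|\xi|^2\big)\big|\lesssim w_i\ \text{ on }\R^2 .
\end{equation}
The choice of $\delta$ gives $\Phi_i\ge\frac18(|\xi|^2-1)$ for $|y|\le2\delta$. Consequently
\begin{equation}\label{gb}
g_i\lesssim\sigma^{-1}\big(e^{-|\xi|^2/8}+e^{-1/\sigma-|y|}\big),\qquad \int g_i\,w_i^4\,e^{w_i/16}\,dx\lesssim1 .
\end{equation}
Finally,
\begin{equation}\label{gexp}
g_i=\ell^{-2}G(1-\phi_i)+\tilde g_i,\qquad \|\tilde g_i\|_{L^1_x}\lesssim\sigma^2,\qquad\|\tilde g_i\|_{L^\infty}\lesssim\sigma .
\end{equation}
Indeed, $|\tilde g_i|\le\ell^{-2}G\phi_i^2e^{|\phi_i|}\lesssim\sigma\la\xi\ra^8e^{-|\xi|^2/8}$ for $|y|\le\delta$. In $|y|\ge\delta$, both $g_i$ and $\ell^{-2}G(1-\phi_i)$ are $O(e^{-c/\sigma})$ in $L^1\cap L^\infty$. It follows that $\int g_i=1+O(\sigma^2)$ and, by \eqref{BS},
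\begin{equation}\label{Kg}
K_B*g_i=K_B(y)\big(1-e^{-|\xi|^2/4}\big)-\ell^{-1}\big(K_B*(G\phi_i)\big)(\xi)+O(\sigma^{3/2}).
\end{equation}
In particular $K_B*g_i=K_B(y)+O(\sigma^{3/2})$ for $|y|\ge\delta$.

\begin{lemma}\label{reslem}
Let $\bar u=\sum_j\alpha_jK_B*g_j$ and $\cR_i=-g_i^{-1}(\pt_t+\bar u\cdot\nabla-\sigma\Delta)g_i$. Then $|\cR_i|\lesssim\sigma w_i^2$ on $\R^2$.
\end{lemma}

\begin{proof}
We have
\[
\cR_i=\frac1{1+t}+\pt_t\Phi_i+\bar u\cdot\nabla\Phi_i-\sigma\Delta\Phi_i+\sigma|\nabla\Phi_i|^2 .
\]
By \eqref{Kg}, $|\bar u|\lesssim\sigma^{-1/2}$ everywhere and $|\bar u|\lesssim1$ for $\delta\le|y|\le2\delta$. The bounds on the derivatives of $\Phi_i$ thus give $|\cR_i|\lesssim\sigma^{-1}\lesssim\sigma w_i^2$ for $|y|\ge\delta$. For $|y|\le\delta$ we have $\Phi_i=\frac14|\xi|^2+\phi_i$, and the chain rule yields
\[
\cR_i=\frac{\bar u-\dot z_i}{\ell}\cdot\Big(\frac\xi2+\nabla\phi_i\Big)+\pt_t\phi_i+\frac1{1+t}\Big(\frac\xi2\cdot\nabla\phi_i+|\nabla\phi_i|^2-\Delta\phi_i\Big).
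\]
By \eqref{phib}, all terms after the first are $O(\sigma\la\xi\ra^4)$, and $|\frac\xi2+\nabla\phi_i|\lesssim\la\xi\ra$. By \eqref{taylor} and \eqref{Kg},
\[
\frac{\bar u-\dot z_i}{\ell}=\frac{\alpha_i}{\ell^2}\big(K_B*G+V\big)+O(\sigma\la\xi\ra^3),\qquad V=\nabla^\perp h_i-K_B*(G\phi_i)=O(\sigma\la\xi\ra).
\]
Since $\xi\cdot(K_B*G)=0$, equation \eqref{corr} gives
$(K_B*G+V)\cdot(\frac\xi2+\nabla\phi_i)=V\cdot\nabla\phi_i=O(\sigma^2\la\xi\ra^4)$. So the first term is also $O(\sigma\la\xi\ra^4)$.
\end{proof}

\subsection{Remainder estimates by relative entropy}

Put
\[
\rho_i=\omega_i-g_i,\qquad H_i=\int\Big(\omega_i\log\frac{\omega_i}{g_i}-\omega_i+g_i\Big)dx\ \ge0,\qquad \cE=\sigma^2+\sum_iH_i .
\]
Note that $\|\rho_i\|_{L^1}\lesssim1$, $\|\rho_i\|_{L^\infty}\lesssim\sigma^{-1}$ and $\int\rho_i=O(\sigma^2)$.

\begin{lemma}\label{moments}
For every measurable function $f\ge0$,
\begin{equation}\label{young}
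\int f|\rho_i|\le H_i+\int g_if^2e^f .
\end{equation}
If $\cE\le1$, then
\begin{equation}\label{mom}
\int w_i|\rho_i|\lesssim\sqrt{\cE},\qquad \int\sigma w_i^2|\rho_i|\lesssim\cE .
\end{equation}
\end{lemma}

\begin{proof}
For $a,b>0$ and $s\in\R$, Young's inequality reads
\[
s(a-b)\le\Big(a\log\frac ab-a+b\Big)+b(e^s-1-s),
\]
and $e^s-1-s\le s^2e^{|s|}$. Taking $a=\omega_i$, $b=g_i$ and $s=f\operatorname{sgn}\rho_i$ gives \eqref{young}. Now choose $f=\sqrt\cE\,w_i/16$ and $f=\sigma w_i^2/32$. Both are at most $w_i/16$, so \eqref{gb} gives \eqref{mom}.
\end{proof}

\begin{proposition}\label{entropy}
We have $\cE(t)\lesssim\sigma^2$ on $[0,T]$.
\end{proposition}

\begin{proof}
At $t=0$ we have $\log(\omega_i/g_i)=\Phi_i-\frac14|\xi|^2$, which equals $\phi_i$ for $|y|\le\delta$. Hence
\[
H_i(0)=\int G\phi_i\,d\xi+O(e^{-c/\sigma})+\Big(\int g_i-1\Big)=O(\sigma^2).
\]
By Gronwall's lemma and continuity, it is enough to prove $\cE'\lesssim\cE$ as long as $\cE\le\sigma$.

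Using \eqref{omi} and $\nabla\cdot u=0$, we compute
\[
H_i'=-\sigma\int\omega_i\Big|\nabla\log\frac{\omega_i}{g_i}\Big|^2-\int\frac{\rho_i}{g_i}(\pt_t+u\cdot\nabla-\sigma\Delta)g_i .
\]
We discard the first term. Since $u=\bar u+\sum_j\alpha_jK_B*\rho_j$, we obtain
\[
H_i'\le\int\rho_i\cR_i+\sum_j\alpha_jI_{ij},\qquad I_{ij}=\int\rho_i\nabla\Phi_i\cdot(K_B*\rho_j).
\]
Lemma~\ref{reslem} and \eqref{mom} give $|\int\rho_i\cR_i|\lesssim\cE$. It remains to bound $I_{ij}$.

\medskip\noindent\textbf{Case 1: $j=i$.}
As $K_B$ is odd,
\[
I_{ii}=\frac12\iint K_B(x-x')\cdot\big(\nabla\Phi_i(x)-\nabla\Phi_i(x')\big)\rho_i(x)\rho_i(x')\,dx\,dx' .
\]
We may replace $\Phi_i$ by $\Phi_i-\frac14|\xi|^2$, because $K_B(x-x')\cdot(x-x')=0$. The weight $w_i$ is nondecreasing in $|y|$, so it is at most $w_i(x)+w_i(x')$ on the segment $[x,x']$. By \eqref{Phib}, the kernel is then $O(w_i(x)+w_i(x'))$. Hence $|I_{ii}|\lesssim(\int w_i|\rho_i|)^2\lesssim\cE$.

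\medskip\noindent\textbf{Case 2: $j\ne i$.}
Let $D=\{|x-z_i|\le2\delta\}$. Outside $D$ we have $|\nabla\Phi_i|=1$ and, by \eqref{BS} and \eqref{w}, $|K_B*\rho_j|\lesssim\sigma^{-1/2}\lesssim\sigma w_i^2$. This region contributes $O(\cE)$ by \eqref{mom}. The contribution of $D$ is $\int\psi\rho_j$, where
\[
\psi(x')=\int a(x)\cdot K_B(x-x')\,dx,\qquad a=\mathbf 1_D\,\rho_i\nabla\Phi_i .
\]
From \eqref{Phib} and \eqref{mom} we get $\|a\|_{L^1}\lesssim\sqrt{\cE/\sigma}\le1$ and $\|a\|_{L^\infty}\lesssim\sigma^{-2}$. So $\|\psi\|_{L^\infty}\lesssim\sigma^{-1}$ by \eqref{BS}. The disc $|x'-z_j|\le\delta$ is at distance at least $\delta$ from $D$, so on that disc $|\psi|+|\nabla\psi|\lesssim\sqrt{\cE/\sigma}$. We use the Lipschitz bound inside the disc, and the uniform bound with \eqref{w} outside it, to get
\[
|\psi-\psi(z_j)|\lesssim\sqrt\cE\,w_j+\sigma w_j^2\qquad\text{on }\R^2 .
\]
Since $|\psi(z_j)\int\rho_j|\lesssim\sigma^2$, the bounds \eqref{mom} give $|\int\psi\rho_j|\lesssim\cE$.
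\end{proof}

\begin{proof}[Proof of Theorem~\ref{NSthm}]
Proposition~\ref{entropy} and \eqref{mom} give $\|\rho_i\|_{L^1}\lesssim\sigma$, and the first claim follows from \eqref{gexp}. Next fix $x$, and let $B$ be the disc with center $x$ and radius $\ell$. By \eqref{young} with $f=\mathbf 1_B$ and by \eqref{gb},
\[
\int_B|\rho_i|\lesssim\sigma^2+e^{-(|\xi|-1)_+^2/8}.
\]
We apply \eqref{BS} to $\mathbf 1_B\rho_i$, and use $|K_B(x-x')|\le\ell^{-1}$ for $x'\notin B$. This yields
\[
|K_B*\rho_i(x)|\lesssim\frac{\|\rho_i\|_{L^1}}\ell+\Big(\frac1\sigma\int_B|\rho_i|\Big)^{1/2}
\lesssim\sqrt\sigma+\frac1\ell e^{-(|\xi|-1)_+^2/16}
\lesssim\sqrt\sigma+\frac1{|y|}e^{-|\xi|^2/32}.
\]
By \eqref{Kg}, $|K_B*g_i-K_B(y)|$ obeys the same bound. We sum over $i$ and use $|y|\ge d(t,x)$.
\end{proof}

\subsection{Bounds on higher derivatives}

The pressure is $p=(-\Delta)^{-1}\sum_{j,k}\pt_j\pt_k(u_ju_k)$. Although $u$ need not belong to $L^2$, all the other quantities we need do.

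\begin{proposition}\label{deriv}
There is an absolute constant $n_0\ge1$ such that, on $[0,T]$,
\[
\|u\|_{W^{2,\infty}}+\|(\nabla u,u\otimes u,p)\|_{H^3}+\|\pt_t(u,\nabla u,u\otimes u,p)\|_{H^2}\lesssim\sigma^{-n_0}.
\]
\end{proposition}

\begin{proof}
We know that $\|\omega\|_{L^1}\lesssim1$, $\|\omega\|_{L^\infty}\lesssim\sigma^{-1}$ and $\|u\|_{L^\infty}\lesssim\sigma^{-1/2}$. Put $X_k=\|\nabla^k\omega\|_{L^2}$, so that $\|\nabla^ku\|_{L^2}\lesssim X_{k-1}$. For $k\ge1$, the energy estimate for $\pt_t\omega+\nabla\cdot(u\omega)=\sigma\Delta\omega$ and Moser's product inequality give
\[
(X_k^2)'+\sigma X_{k+1}^2\lesssim\sigma^{-1}\|\nabla^k(u\omega)\|_{L^2}^2\lesssim\sigma^{-2}X_k^2+\sigma^{-3}X_{k-1}^2 .
\]
Since $X_k^2\le X_{k-1}X_{k+1}$, we deduce $(X_k^2)'\le C_k\sigma^{-5}X_{k-1}^2$. Also $X_0\lesssim\sigma^{-1/2}$ and $X_k(0)\le C_k\sigma^{-(k+1)/2}$. By induction, each $X_k$ is bounded by a power of $\sigma^{-1}$. As $\|u\|_{L^4}\lesssim\|\omega\|_{L^{4/3}}$, the same holds for $u$ in $W^{k,\infty}$ and for $\nabla u$, $u\otimes u$ and $p$ in $H^k$. Equation \eqref{NS} then bounds $\pt_tu$ in $H^k$, and hence $\pt_t(u\otimes u)$ and $\pt_tp$.
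\end{proof}

\section{Construction of the Boltzmann solution}\label{sec:BE}

Let $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$, let $\Gamma_+$ be its gain part, and write
\[
Lf=-2\Gamma(\sqrt\mu,f)=\nu f-\cK f,\qquad \nu(v)=\int|(v-v_*)\cdot n|\,\mu_*\,dn\,dv_*\simeq\la v\ra .
\]
Let $P$ be the orthogonal projection in $L^2_v$ onto the span of $\sqrt\mu$, $v_j\sqrt\mu$ and $|v|^2\sqrt\mu$. We use the following classical facts; see \cite[Chapter 3]{Gl} and \cite[Chapter 7]{CIP}. The operator $L$ is self-adjoint and commutes with orthogonal changes of $v$. Moreover
\begin{equation}\label{gap}
LP=0,\qquad P\Gamma=0,\qquad\la Lf,f\ra\ge c\|(I-P)f\|_{L^2_v}^2 .
\end{equation}
Both $\cK$ and $\Gamma_+(\sqrt\mu,\cdot)$ are integral operators whose kernels $k$ satisfy Grad's estimates
\begin{equation}\label{grad}
\int|k(v,v_*)|^2dv_*\lesssim1,\qquad\int|k(v,v_*)|\la v_*\ra^{-\beta}dv_*\lesssim\la v\ra^{-\beta-1}\quad(0\le\beta\le3).
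\end{equation}

Set $\hat A_{jk}=(v_jv_k-\frac13|v|^2\delta_{jk})\sqrt\mu$, and let $A_{jk}$ solve $LA_{jk}=\hat A_{jk}$ with $PA_{jk}=0$. These functions are even in $v$. Using \eqref{grad} twice in the identity $A_{jk}=\nu^{-1}(\hat A_{jk}+\cK A_{jk})$, we get first $|A_{jk}|\lesssim\la v\ra^{-1}$ and then $|A_{jk}|\lesssim\la v\ra^{-3}$. By isotropy,
\begin{equation}\label{eta}
\la\hat A_{ij},A_{kl}\ra=\eta_0\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad\eta_0=\la LA_{12},A_{12}\ra>0 .
\end{equation}

\subsection{A two-term Hilbert expansion}

Let $(u,p)$ be the flow of Section~\ref{sec:NS} with $\sigma=\eta_0\kappa$. We look for
\begin{equation}\label{ansatz}
F=\mu+\eps\sqrt\mu f_1+\eps^2\sqrt\mu(f_2+f_R),\qquad F(0,x,v)=\mu(v-\eps u(0,x)),
\end{equation}
where
\[
f_1=(u\cdot v)\sqrt\mu,\qquad f_2=\Big(\frac{(u\cdot v)^2-|u|^2}2+p\Big)\sqrt\mu-\kappa\sum_{j,k}\pt_ku_jA_{jk}.
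\]

\begin{lemma}\label{hilbert}
The function \eqref{ansatz} solves \eqref{BE} if and only if
\begin{equation}\label{fR}
\pt_tf_R+\frac1\eps v\cdot\nabla_xf_R+\frac1{\kappa\eps^2}Lf_R=\frac{q(f_R)}{\kappa\eps}-\pt_tf_2,
\end{equation}
where
\[
q(f)=\Gamma\big(2f_1+\eps(f_2+f),\,f_2+f\big)-\kappa(\pt_tf_1+v\cdot\nabla_xf_2).
\]
Moreover $Pq(f)=0$ for every $f$.
\end{lemma}

\begin{proof}
The term of order $s^2$ in $Q(\mu e^{su\cdot v},\mu e^{su\cdot v})=0$ gives $L(\frac12(u\cdot v)^2\sqrt\mu)=\Gamma(f_1,f_1)$. Since $\nabla\cdot u=0$, we have $v\cdot\nabla_xf_1=\sum\pt_ku_j\hat A_{jk}$. Therefore
\[
Lf_1=0,\qquad Lf_2=\Gamma(f_1,f_1)-\kappa v\cdot\nabla_xf_1,
\]
and substituting \eqref{ansatz} into \eqref{BE} gives \eqref{fR}.

The function $\pt_tf_1+v\cdot\nabla_xf_2$ is odd in $v$, so it is orthogonal to $\sqrt\mu$ and $|v|^2\sqrt\mu$. By \eqref{eta}, with $u_3=0$ and $\pt_3=0$,
\[
\la f_2,v_jv_k\sqrt\mu\ra=u_ju_k+p\,\delta_{jk}-\sigma(\pt_ju_k+\pt_ku_j).
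\]
Thus $\la\pt_tf_1+v\cdot\nabla_xf_2,v_j\sqrt\mu\ra=0$ is exactly \eqref{NS}. As $P\Gamma=0$, we get $Pq(f)=0$.
\end{proof}

\subsection{Function spaces}

For Borel functions and $\lambda\ge1$, define
\[
\|f\|_Y=\sup_v\,\la v\ra^3\|f(\cdot,v)\|_{H^2_x},\qquad\|f\|_Z=\|f\|_{L^2_vH^2_x},\qquad\nl f=\sup_{0\le t\le T}e^{-\lambda t}\|f(t)\|_Y .
\]
Since $\la v\ra^{-2}\in L^2(\R^3)$, we have $\|f\|_Z\lesssim\|\nu^{-1}f\|_Y$. The space $H^2(\R^2)$ is an algebra on which $W^{2,\infty}$ acts by multiplication. Also $\la v\ra\le\la v'\ra\la v_*'\ra$ and $\int|v-v_*|\sqrt{\mu_*}\,dv_*\lesssim\nu(v)$. Taking the $H^2_x$ norm under the collision integral therefore gives
\begin{equation}\label{bil}
\|\nu^{-1}\Gamma(f,g)\|_Y\lesssim\|f\|_Y\|g\|_Y,\qquad\|\nu^{-1}\Gamma(f_1,g)\|_Y\lesssim\|u\|_{W^{2,\infty}}\|g\|_Y .
\end{equation}
Put $M=\kappa^{-n_0}$. If $\eps M\le1$, Proposition~\ref{deriv} gives, on $[0,T]$,
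\begin{equation}\label{data}
\|u\|_{W^{2,\infty}}+\|f_2\|_Y+\|\pt_tf_2\|_Y+\|\nu^{-1}(\pt_tf_1+v\cdot\nabla_xf_2)\|_Y+\|f_R(0)\|_Y\lesssim M .
\end{equation}
For the last term we use Taylor's formula in \eqref{ansatz}: at $t=0$,
\[
f_2+f_R=\sum_{j,k}u_ju_k\int_0^1(1-s)\,\frac{(\pt_j\pt_k\mu)(v-s\eps u)}{\sqrt{\mu(v)}}\,ds .
\]
The integral is $O(\la v\ra^{-3})$ in $W^{2,\infty}_x$, because $\eps\|u\|_{W^{2,\infty}}\lesssim1$.

\subsection{$L^2$ and $L^\infty$ estimates}

\begin{proposition}\label{linear}
Let $\eps,\kappa\le1$ and $Pq=0$. If the right side of \eqref{lin} is finite, the problem
\[
\pt_tf+\frac1\eps v\cdot\nabla_xf+\frac1{\kappa\eps^2}Lf=\frac q{\kappa\eps}+\tilde q,\qquad f(0)=f_0,
\]
has a unique mild solution with $\nl f<\infty$. Uniformly in $\lambda\ge1$,
\begin{equation}\label{lin}
\nl f\lesssim\|f_0\|_Y+\nl{\tilde q}+\big((\kappa\lambda)^{-1/2}+\eps\big)\nl{\nu^{-1}q}.
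\end{equation}
\end{proposition}

\begin{proof}
Let $S_tf(x,v)=f(x-tv/\eps,v)$ and $\tau=\kappa\eps^2$. The mild form of the problem is
\begin{equation}\label{duh}
f(t)=e^{-\nu t/\tau}S_tf_0+\int_0^t\frac\nu\tau e^{-\nu(t-s)/\tau}\,S_{t-s}\,\nu^{-1}\big(\cK f+\eps q+\tau\tilde q\big)(s)\,ds .
\end{equation}
For each $v$, the shift $S_t$ is an isometry of $H^2_x$, and $\cK$ is bounded on $Y$ by \eqref{grad}. So this Volterra equation has a unique solution, given by iteration.

The functions $Lf$, $q$ and $\tilde q$ are bounded in $Z$, and $S_t$ is a unitary group on $Z$. The energy identity in $Z$ therefore holds. With \eqref{gap} and $Pq=0$, it gives
\[
\frac12\frac d{dt}\|f\|_Z^2+\frac c{\kappa\eps^2}\|(I-P)f\|_Z^2\le\frac1{\kappa\eps}\|q\|_Z\|(I-P)f\|_Z+\|\tilde q\|_Z\|f\|_Z .
\]
Hence $\frac d{dt}\|f\|_Z^2\lesssim\kappa^{-1}\|q\|_Z^2+\|\tilde q\|_Z^2+\|f\|_Z^2$. Since $\int_0^te^{2\lambda s}ds\le e^{2\lambda t}/\lambda$, Gronwall's lemma yields
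\begin{equation}\label{L2}
e^{-\lambda t}\|f(t)\|_Z\lesssim\|f_0\|_Y+\nl{\tilde q}+(\kappa\lambda)^{-1/2}\nl{\nu^{-1}q}.
\end{equation}
The factor $\frac\nu\tau e^{-\nu(t-s)/\tau}$ has integral at most one, so \eqref{duh} implies
\begin{equation}\label{Linf}
\nl f\le\|f_0\|_Y+\nl{\nu^{-1}\cK f}+\eps\nl{\nu^{-1}q}+C\nl{\tilde q}.
\end{equation}
By the two estimates in \eqref{grad},
\[
\la v\ra^3\nu^{-1}\|\cK f(\cdot,v)\|_{H^2_x}\lesssim\min\big(\la v\ra^{-2}\|f\|_Y,\ \la v\ra^2\|f\|_Z\big)\le\|f\|_Y^{1/2}\|f\|_Z^{1/2}.
\]
Thus $\|\nu^{-1}\cK f\|_Y\le\frac12\|f\|_Y+C\|f\|_Z$. Inserting this and \eqref{L2} into \eqref{Linf} proves \eqref{lin}.
\end{proof}

\subsection{The nonlinear iteration}

\begin{proposition}\label{nonlinear}
If $C_0$ is large and \eqref{cond} holds, then \eqref{BE} has a positive solution $F\in C([0,T];L^\infty)$ of the form \eqref{ansatz}, with $\sup_{t\le T}\|f_2+f_R\|_Y\lesssim\eps^{-1/2}$.
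\end{proposition}

\begin{proof}
\textbf{Existence.} Take $\lambda=M^4/\kappa=\kappa^{-4n_0-1}$ and $C_0\ge4n_0+2$. For $C_0$ large, \eqref{cond} implies
\begin{equation}\label{small}
M^2e^{\lambda T}\le\eps^{-1/2},\qquad\text{and in particular}\quad\eps\le M^{-4}\le\kappa .
\end{equation}
On the ball $\nl f\le M^2$, let $\mathcal Tf$ be the solution given by Proposition~\ref{linear} with $q=q(f)$, $\tilde q=-\pt_tf_2$ and $f_0=f_R(0)$. In this ball $\eps\|f_2+f\|_Y\lesssim1$ at all times. So \eqref{bil} and \eqref{data} give
\[
\nl{\nu^{-1}q(f)}\lesssim M^3,\qquad\nl{\nu^{-1}(q(f)-q(\tilde f))}\lesssim M\nl{f-\tilde f}.
\]
As $(\kappa\lambda)^{-1/2}+\eps\le2M^{-2}$, the estimate \eqref{lin} yields
\[
\nl{\mathcal Tf}\lesssim M,\qquad\nl{\mathcal Tf-\mathcal T\tilde f}\lesssim M^{-1}\nl{f-\tilde f}.
\]
For $C_0$ large, $M$ is large and $\mathcal T$ is a contraction of the ball. Its fixed point $f_R$ solves \eqref{fR}, and \eqref{small} gives the stated bound.

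\medskip\noindent\textbf{Continuity.} The function $\sqrt\mu f_R$ is bounded in $L^\infty_vH^2_x$. By \eqref{fR}, its time derivative is bounded in $L^\infty_vH^1_x$. It is therefore continuous in time with values in $L^\infty_vH^{3/2}_x\subset L^\infty$. The terms $f_1$ and $f_2$ are continuous in $L^\infty$ by Proposition~\ref{deriv}.

\medskip\noindent\textbf{Positivity.} We adapt a standard argument on the negative part; compare \cite{EGKM}. Write $F=\mu+\sqrt\mu f$, and note that $\theta=\sup|f|\lesssim\eps M$ is small. Split $Q(F,F)=Q_+(F,F)-\nu_FF$ into gain and loss. Then $|\nu_F-\nu|\lesssim\theta\nu$, so $\nu_F\ge\nu/2$. Let $f_-=\mu^{-1/2}\max(-F,0)\le\theta$, and let $X(t)$ be the supremum of $f_-$ over $[0,t]\times\R^2\times\R^3$. By \eqref{grad} with $\beta=0$,
\[
-\mu^{-1/2}Q_+(F,F)\le2\Gamma_+(\sqrt\mu+|f|,f_-)\lesssim(1+\theta\nu)X(t).
\]
We integrate \eqref{BE} along characteristics, with damping $\nu_F/(\kappa\eps^2)$. Since $F(0)>0$, we obtain
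\[
X(t)\le\frac C{\kappa\eps^2}\int_0^tX(s)\,ds+C\theta X(t).
\]
Hence $X=0$. Then $Q_+(F,F)\ge0$, and the same integration gives $F>0$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}

Let $F$ be the solution of Proposition~\ref{nonlinear}. Since $H^2(\R^2)\subset L^\infty$ and $\eps\le\kappa$,
\[
|F-\mu-\eps\mu\,v\cdot u|=\eps^2\sqrt\mu\,|f_2+f_R|\lesssim\eps\sqrt\kappa\,e^{-|v|^2/4}.
\]
We now replace $u$ by $\sum_i\alpha_iK_B(x-z_i)$, using Theorem~\ref{NSthm} and $|v|\mu\lesssim e^{-|v|^2/4}$. Lemma~\ref{visc} gives $32\sigma=32\eta_0\kappa\le16\kappa$, so \eqref{est} follows after enlarging $C_0$. This proves Theorem~\ref{main}.

By Proposition~\ref{nonlinear}, $\eps^{-1}\int(v_1,v_2)F\,dv=u+O(\sqrt\eps)$ in $H^2_x$. Its curl is thus $\omega+O(\sqrt\eps)$ in $L^2_x$. The $L^1$ estimate in Theorem~\ref{NSthm} gives $\omega(t)\rightharpoonup\sum_i\alpha_i\delta_{z_i(t)}$, which proves Theorem~\ref{main2}.\qed

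\section{Appendix}

The width of the Gaussian in \eqref{est} is a fixed number, so we need an upper bound on the viscosity constant. It comes from testing the Dirichlet form of $L$, as in the classical variational bounds for transport coefficients.

\begin{lemma}\label{visc}
We have $\eta_0\le\sqrt2/\pi<\frac12$.
\end{lemma}

\begin{proof}
Write $A_{12}=\sqrt\mu\,h$, $\ D=h'+h_*'-h-h_*$ and $\zeta=v-v_*$. Let $\E$ denote integration against the probability measure
\[
\mu\mu_*\,\frac{|\zeta\cdot n|}{2\pi|\zeta|}\,dn\,dv\,dv_*,
\]
which is invariant under $(v,v_*)\mapsto(v',v_*')$. The usual symmetrization of $\la LA_{12},A_{12}\ra$ gives $\eta_0=\frac\pi2\E[|\zeta|D^2]$.

Given $v$ and $v_*$, the variable $s=|\zeta\cdot n|/|\zeta|$ has density $2s$ on $[0,1]$, so $1-2s^2$ is uniform on $[-1,1]$. Hence $\zeta'=\zeta-2(\zeta\cdot n)n$ is uniform on the sphere of radius $|\zeta|$. It follows that
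\[
\E[(h'+h_*')\zeta_1\zeta_2]=\E[(h+h_*)\zeta_1'\zeta_2']=0 .
\]
On the other hand, $\E[(h+h_*)\zeta_1\zeta_2]=2\int h\,v_1v_2\,\mu\,dv=2\eta_0$. Thus $\E[D\zeta_1\zeta_2]=-2\eta_0$. The components of $\zeta$ are independent centered Gaussians of variance $2$, so the Cauchy--Schwarz inequality gives
\[
4\eta_0^2\le\E[|\zeta|D^2]\;\E\Big[\frac{\zeta_1^2\zeta_2^2}{|\zeta|}\Big]\le\frac{2\eta_0}\pi\,\E[|\zeta_1|]\;\E[\zeta_2^2]\le\frac{4\sqrt2}\pi\,\eta_0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BK} G.-C. Bae and C. Kim. Quantitative closure analysis toward ideal fluids. arXiv:2603.14671, 2026.

\bibitem{BGL} C. Bardos, F. Golse, and D. Levermore. Fluid dynamic limits of kinetic equations. I. Formal derivations. \emph{J. Stat. Phys.} 63, 1991.

\bibitem{BU} C. Bardos and S. Ukai. The classical incompressible Navier--Stokes limit of the Boltzmann equation. \emph{Math. Models Methods Appl. Sci.} 1, 1991.

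\bibitem{BA} M. Ben-Artzi. Global solutions of two-dimensional Navier--Stokes and Euler equations. \emph{Arch. Ration. Mech. Anal.} 128, 1994.

\bibitem{BV} F. Bolley and C. Villani. Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities. \emph{Ann. Fac. Sci. Toulouse Math.} 14, 2005.

\bibitem{CIP} C. Cercignani, R. Illner, and M. Pulvirenti. \emph{The Mathematical Theory of Dilute Gases}. Springer, 1994.

\bibitem{DEL} A. De Masi, R. Esposito, and J. L. Lebowitz. Incompressible Navier--Stokes and Euler limits of the Boltzmann equation. \emph{Comm. Pure Appl. Math.} 42, 1989.

\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim, and R. Marra. Stationary solutions to the Boltzmann equation in the hydrodynamic limit. \emph{Ann. PDE} 4, 2018.

\bibitem{FW} X. Feng and Z. Wang. Quantitative propagation of chaos for 2D viscous vortex model on the whole space. arXiv:2310.05156, 2023.

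\bibitem{GT} I. Gallagher and I. Tristani. On the convergence of smooth solutions from Boltzmann to Navier--Stokes. \emph{Ann. H. Lebesgue} 3, 2020.

\bibitem{Ga} T. Gallay. Interaction of vortices in weakly viscous planar flows. \emph{Arch. Ration. Mech. Anal.} 200, 2011.

\bibitem{GW} T. Gallay and C. E. Wayne. Global stability of vortex solutions of the two-dimensional Navier--Stokes equation. \emph{Comm. Math. Phys.} 255, 2005.

\bibitem{Gl} R. T. Glassey. \emph{The Cauchy Problem in Kinetic Theory}. SIAM, 1996.

\bibitem{GSR} F. Golse and L. Saint-Raymond. The incompressible Navier--Stokes limit of the Boltzmann equation for hard cutoff potentials. \emph{J. Math. Pures Appl.} 91, 2009.

\bibitem{Guo} Y. Guo. Boltzmann diffusive limit beyond the Navier--Stokes approximation. \emph{Comm. Pure Appl. Math.} 59, 2006.

\bibitem{JW} P.-E. Jabin and Z. Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214, 2018.

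\bibitem{JK} J. Jang and C. Kim. Incompressible Euler limit from Boltzmann equation with diffuse boundary condition for analytic data. \emph{Ann. PDE} 7, 2021.

\bibitem{KL} C. Kim and J. La. Vorticity convergence from Boltzmann to 2D incompressible Euler equations below Yudovich class. arXiv:2206.00543, 2022.

\bibitem{KN} C. Kim and T. T. Nguyen. Asymptotics of Helmholtz--Kirchhoff point-vortices in the phase space. arXiv:2303.12257, 2023.

\bibitem{Ma} C. Marchioro. On the inviscid limit for a fluid with a concentrated vorticity. \emph{Comm. Math. Phys.} 196, 1998.

\bibitem{MKO} H. K. Moffatt, S. Kida, and K. Ohkitani. Stretched vortices -- the sinews of turbulence; large-Reynolds-number asymptotics. \emph{J. Fluid Mech.} 259, 1994.

\bibitem{Ng} T. T. Nguyen. From Navier--Stokes to point vortex dynamics without asymptotic expansions. arXiv:2612.38203, 2026.

\bibitem{Ng2} T. T. Nguyen. The inviscid limit of 2D Navier--Stokes near a self-similar vortex collapse. arXiv:2610.25367, 2026.

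\bibitem{TT} L. Ting and C. Tung. Motion and decay of a vortex in a nonuniform stream. \emph{Phys. Fluids} 8, 1965.

\end{thebibliography}

\end{document}
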